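# Weights, positivity and finite generation on Goren–Oort strata at an arbitrary prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diamond and Kassaei determined the cones of weights of the Goren–Oort strata of a mod $p$ Hilbert modular variety for $p$ unramified. For every $p$, and for a larger family of strata, we determine which automorphic line bundles are effective, pseudo-effective, big, nef or ample. We prove that the ring of mod $p$ Hilbert modular forms of all weights is finitely generated if and only if there is exactly one prime above $p$. We also show that minimal weights on strata lie in a cone that can be strictly smaller than the Diamond–Kassaei minimal cone, and we disprove an expected description of that cone.

## 1. Introduction

### 1.1 Setting

Let $F$ be a totally real field of degree $d>1$, let $p$ be any prime, and put $\mathbb F=\overline{\mathbb F}_p$. For $\mathfrak p\mid p$, let $e$ be the ramification index, $f$ the residue degree and $\varpi$ a uniformizer, and put $n=ef$ and $q=p^f$. We suppress $\mathfrak p$ from this notation.

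Let $\Sigma_{\mathfrak p}$ be the set of pairs $(\tau,j)$ with $\tau:\mathcal O_F/\mathfrak p\to\mathbb F$ and $1\le j\le e$, and let $\Sigma=\coprod\Sigma_{\mathfrak p}$. Define $\sigma(\tau,j)=(\tau,j+1)$ for $j<e$, and $\sigma(\tau,e)=(\tau^p,1)$. Put $p_{(\tau,j)}=p$ if $j=1$, and $p_{(\tau,j)}=1$ otherwise.

Let $X/\mathbb F$ be the Pappas–Rapoport model [PR] of the Hilbert modular variety, at a sufficiently small level prime to $p$. It classifies polarized abelian schemes $A$ with $\mathcal O_F$-action and level structure as in [DP], together with filtrations
$$0=\mathcal F^0_\tau\subset\dots\subset\mathcal F^e_\tau=\omega_{A,\tau}$$
whose graded pieces $\omega_{(\tau,j)}$ are line bundles killed by $\varpi$. For $p$ unramified, this is the usual Hilbert modular variety.

For $\kappa=\sum k_\beta\mathbf e_\beta\in\mathbb Z^\Sigma$, put $\omega^\kappa=\bigotimes\omega_\beta^{k_\beta}$. There are partial Hasse invariants $h_\beta$ of weight $p_\beta\mathbf e_{\sigma^{-1}\beta}-\mathbf e_\beta$. The stratum $X_T=\{h_\beta=0:\beta\in T\}$ is smooth of codimension $|T|$, and is projective if $T\ne\emptyset$ [RX]. In statements about positivity, $X_\emptyset$ means the minimal compactification $\overline X$ of §2.

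Define $\tilde T$ as follows. At each prime with $\Sigma_{\mathfrak p}\not\subset T$, and for each maximal string $\beta,\sigma^{-1}\beta,\dots,\sigma^{1-\ell}\beta$ in $T$ of odd length $\ell$, add $\sigma^{-\ell}\beta$ to $T$. For $\beta\in T$, put $b_\beta=\mathbf e_\beta+p_\beta\mathbf e_{\sigma^{-1}\beta}$. For $\beta\notin T$, let $r>0$ be minimal with $\sigma^r\beta\notin\tilde T$, and put
$$f_\beta=\pm\,p_{\sigma\beta}\cdots p_{\sigma^r\beta}\,\mathbf e_\beta-\mathbf e_{\sigma^r\beta},$$
with sign $+$ exactly when $\beta\notin\tilde T$. If there is no such $r$, put $f_\beta=-\mathbf e_\beta$. Set
$$\mathcal D_T=\sum_{\beta\notin T}\mathbb Q_{\ge0}f_\beta+\sum_{\beta\in T}\mathbb Q\,b_\beta .$$

### 1.2 Previous results

The cone of weights of $X_T$ is the cone generated by the weights of nonzero forms on $X_T$. For $T=\emptyset$, it was found by Diamond–Kassaei [DK1] and Goldring–Koskivirta [GK] for $p$ unramified, and in [DK2] for all $p$.

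For $p$ unramified, strata were studied in [GK] and by Koskivirta [Ko]. The main theorem of Diamond–Kassaei [DK, Theorem 7.6] says that the cone of weights is then $\mathcal D_T$. They also define a minimal cone $\mathcal C_T^{\min}$ and prove that it contains all minimal weights. They expect an extension to ramified $p$ using [Mi].

For $p$ unramified, Yang [Y1] proved the ampleness criterion conjectured by Tian–Xiao [TX1], and he treated flag spaces of unitary Shimura varieties in [Y2]. The ramified case is left as an expectation in [Y1].

Finite generation is classical for parallel weights [Ch]. I know of no earlier result for the ring of all weights.

### 1.3 New results

**Theorem A.** Let $p$ and $T$ be arbitrary, and let $Z$ be a connected component of $X_T$. For $\kappa\in\mathbb Q^\Sigma$, the following are equivalent:

1. $H^0(Z,\omega^{N\kappa})\ne0$ for some $N>0$;
2. $\omega^\kappa$ is pseudo-effective on $Z$;
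3. $\kappa\in\mathcal D_T$.

The class $\omega^\kappa$ is big on $Z$ exactly when $\kappa$ is in the interior of $\mathcal D_T$.

**Theorem B.** For arbitrary $p$ and $T$, the nef and ample automorphic classes on each component of $X_T$ are given explicitly by Theorem 5.1. In particular, $\omega^\kappa$ is ample on $\overline X$ if and only if $p_\beta k_\beta>k_{\sigma^{-1}\beta}$ for all $\beta$.

We prove both theorems for all *folded strata* (§3). This family contains the $X_T$ and is closed under passing to the divisors that generate the cone of weights.

**Theorem C.** The ring $\bigoplus_{\kappa\in\mathbb Z^\Sigma}H^0(X,\omega^\kappa)$ is finitely generated over $\mathbb F$ if and only if $F$ has exactly one prime above $p$. In that case every nef automorphic class on $\overline X$ is semiample, and $\bigoplus_\kappa H^0(X_T,\omega^\kappa)$ is finitely generated whenever $\tilde T=T$.

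**Theorem D.** Let $p$ be unramified, as in [DK].

1. All minimal weights on $X_T$ lie in the explicit polyhedral cone $\mathcal C_T^+\subseteq\mathcal C_T^{\min}$ of §7.
2. This inclusion is strict if, for some $\mathfrak p$, we have $(\tilde T\setminus T)\cap\Sigma_{\mathfrak p}\ne\emptyset$ and $|\Sigma_{\mathfrak p}\setminus\tilde T|\ge4$. This holds for every Goren–Oort divisor when $p$ is inert and $d\ge6$.
3. The equality $\mathcal C_T^{\min}=\mathcal C_T^{\min,0}$ expected in [DK, Remark 8.14] is false in general.

I do not prove that $\mathcal C_T^+$ is optimal, and I do not decide finite generation when $\tilde T\neq T$.

The method is to view a point of $X$ as a walk in a Bruhat–Tits tree, and to obtain strata by folding the walk in the sense of Stallings [St]. This is a form of the isogeny method of Helm [He] and Tian–Xiao [TX1]. Folded strata are close relatives of the Goren–Oort cycles of [TX2]. The device of dividing by Hasse invariants and then restricting comes from [DK1, GK]. The semiampleness proof adapts the strategy of Bhatt–Scholze [BS].

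## 2. Compactification and lattice chains

The Deligne–Pappas variety has a minimal compactification with finite boundary, on which a power of $\det\omega_A$ extends to an ample bundle [Ch]. The forgetful map from $X$ is projective and is an isomorphism over the ordinary locus. The bundle $\bigotimes_{\tau,j}\det(\omega_{A,\tau}/\mathcal F^j_\tau)$ is relatively ample for it.

Gluing in the cusps and normalizing gives a normal projective $\overline X\supset X$ with finite boundary. The Hasse divisors avoid the boundary, and their weights form a basis of $\mathbb Q^\Sigma$. Thus every $\kappa\in\mathbb Q^\Sigma$ defines a class in $\operatorname{Pic}(\overline X)_{\mathbb Q}$, and **some $\kappa$ is ample**.

We often pass to perfections. This does not change $\operatorname{Pic}_{\mathbb Q}$ or semiampleness. A section on a perfection has a $p$-power that descends, so it has a zero set and, on a normal variety, a $\mathbb Q$-divisor.

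Fix $\mathfrak p$ and $\tau_0$, and put $\tau_i=\tau_0^{p^i}$. Let $R$ be a perfect $\mathbb F$-algebra and $x\in X(R)$. Let $(M,\mathsf F,\mathsf V)$ be the contravariant Dieudonné module of $A_x$. Its component $M_\tau$ is projective of rank two over $W(R)\otimes_{W(\mathcal O_F/\mathfrak p),\tau}\mathcal O_{F,\mathfrak p}$. The filtration of $\omega_A=\mathsf VM/pM$ lifts to
$$pM_\tau=M_\tau^0\subset\dots\subset M_\tau^e=\mathsf VM_{\tau^p}.$$
In $M_{\tau_0}[1/p]$, put $\Phi=\mathsf F^f$ and
$$\Lambda_{ie+j}=\mathsf F^i\big(M_{\tau_{-i}}^{e-j}\big)\qquad(i\in\mathbb Z,\ 0\le j\le e).$$
These projective lattices form a *chain*, meaning that
$$\varpi\Lambda_{i-1}\subset\Lambda_i\subset\Lambda_{i-1},\qquad \Lambda_{i-1}/\Lambda_i\text{ is invertible over }R,\qquad \Lambda_{i+n}=\Phi\Lambda_i .$$

Put $\beta(i)=\sigma^{1-i}(\tau_0,e)$. Then $\Lambda_{i-1}/\Lambda_i$ has weight $\lambda_i=\rho_i\mathbf e_{\beta(i)}$, where $\rho_1=1$ and $\rho_{i+1}=p_{\beta(i)}\rho_i$.

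The invariant $h_{(\tau,j)}$ is induced by $\varpi$ if $j>1$, and by $\mathsf V\varpi^{1-e}$ if $j=1$ [RX]. So, up to a unit and a Frobenius twist, $h_{\beta(i)}$ is the map $\varpi:\Lambda_{i-1}/\Lambda_i\to\Lambda_i/\Lambda_{i+1}$. Hence
$$h_{\beta(i)}=0\iff\Lambda_{i+1}=\varpi\Lambda_{i-1}.\tag{1}$$

Define
$$L_i=\frac{\lambda_{i+1}+\dots+\lambda_{i+n}}{q-1}.$$
Then $L_i-L_{i-1}=\lambda_i$ and $L_{i+n}=qL_i$. The weights $L_1,\dots,L_n$ form a basis of $\mathbb Q^{\Sigma_{\mathfrak p}}$.

**Lemma 2.1.** For each $\mathfrak p$, let $\Lambda'$ be a chain in $M_{\tau_0}[1/p]$ with $\Lambda'_i=\Lambda_i$ for at least one $i$. There is a unique $x'\in X(R)$, equipped with a $p$-power quasi-isogeny to $A_x$ respecting the action, polarization and level structure, whose chains are identified with the $\Lambda'$. The construction is functorial in $R$.

*Proof.* Reverse the formulas above. This gives a projective lattice $M'\subset M[1/p]$, stable under $\mathcal O_F$, $\mathsf F$ and $\mathsf V$, and a filtration of $\mathsf VM'/pM'$ of the required kind. Over a perfect ring, Dieudonné modules are equivalent to $p$-divisible groups (Gabber; see [La, §6]). So $M'$ defines an abelian scheme with a $p$-power quasi-isogeny to $A_x$. Transport the polarization and level structure along it.

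Each step of a chain multiplies $\wedge^2$ by $\varpi$, so $\wedge^2M'_\tau=\wedge^2M_\tau$ for every $\tau$. The polarization pairing factors through these modules. The polarization condition is therefore preserved. ∎

## 3. Folded strata

For $x\in X(\mathbb F)$, the homothety classes $x_i=[\Lambda_i]$ form a walk in a Bruhat–Tits tree, with $x_{i+n}=\Phi x_i$.

A *pattern* $\Gamma$ consists, for each $\mathfrak p$, of a tree $\Gamma_{\mathfrak p}$ with an automorphism $\Phi$ and a walk $\mathbb Z\to\Gamma_{\mathfrak p}$. The walk must visit every vertex and intertwine $i\mapsto i+n$ with $\Phi$.

Let $X_\Gamma$ be the reduced locus where the walks $(x_i)$ factor through $\Gamma$. It is defined by the closed conditions $\Lambda_j=\varpi^{(j-i)/2}\Lambda_i$, for $i,j$ with the same image. For the *straight* pattern, where every $\Gamma_{\mathfrak p}=\mathbb Z$, we take $X_\Gamma=\overline X$.

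A vertex is *free* if its $\Phi$-orbit is infinite, and *periodic* otherwise. Free vertices have finite valence, since the walk visits each at most $n$ times. Let $r(\Gamma)$ be the number of free orbits.

Let $a\ne b$ be neighbours of $v$, with at least one of $a,b$ free. The *fold* $[a,v,b]$ identifies $\Phi^ja$ with $\Phi^jb$ for all $j$. Identifying two neighbours of a vertex in a tree gives a tree, so the result is a pattern. A fold merges a free orbit with another orbit, or makes a free orbit periodic. It therefore lowers $r$ by one.

From now on, all patterns are obtained from the straight one by folds. We call the resulting $X_\Gamma$ *folded strata*. They are projective, since by (1) the first fold gives a Hasse divisor.

Let $V_\Gamma$ be the quotient of $\mathbb Q^\Sigma$ by the relations $L_i=L_j$, for $i,j$ with the same image. Each vertex has a class $L_v\in V_\Gamma$, and $L_{\Phi v}=qL_v$. Thus $L_v=0$ for periodic $v$, and representatives of the free orbits give a basis. We write $\kappa=\sum c_v(\kappa)L_v$ in such a basis.

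**Lemma 3.1.** The map $\mathbb Q^\Sigma\to\operatorname{Pic}(X_\Gamma)_{\mathbb Q}$ factors through $V_\Gamma$. The stratum given by a fold $[a,v,b]$ is the zero set of a section of class $L_a-2L_v+L_b$.

*Proof.* For the straight pattern this is (1). Otherwise, work on the perfection of $X_\Gamma$. Each vertex gives a rank two bundle $\mathcal H_v=\Lambda_v/\varpi\Lambda_v$. Each neighbour $a$ gives a line subbundle $\ell_{v,a}\subset\mathcal H_v$, and $\mathcal H_v/\ell_{v,a}\cong\ell_{a,v}$.

It follows that $\det\mathcal H_v$ is constant along $\Gamma_{\mathfrak p}$. It is torsion, because $\det\mathcal H_{\Phi v}\cong(\det\mathcal H_v)^q$. So the class $\lambda(v,a)$ of $\mathcal H_v/\ell_{v,a}$ is antisymmetric in $v$ and $a$.

Now $L_j-L_i$ is the sum of these edge classes along the walk from $i$ to $j$. Such a sum vanishes on a closed walk in a tree. This proves the first claim and gives $\lambda(v,a)=L_a-L_v$. The required section is the map $\ell_{v,a}\to\mathcal H_v/\ell_{v,b}$. ∎

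### The classes $D_v$

Define a *parent* map $\pi$ on each $\Gamma_{\mathfrak p}$.

* If there are periodic vertices, they form a subtree. Then $\pi$ fixes this subtree and moves every other vertex one step towards it.
* Otherwise $\Phi$ translates a unique line, the *axis*, by some $m\ge1$, the *period*. Label its vertices $v_j$ so that $\Phi v_j=v_{j+m}$. Then $\pi$ moves each vertex one step towards the end $j\to-\infty$. We write $H_j$ for the fold $[v_{j-1},v_j,v_{j+1}]$, and also for its divisor and its class.

Put
$$D_v=L_v-2L_{\pi v}+L_{\pi^2v}.$$
Since $L_{\pi^jv}$ tends to zero geometrically, telescoping gives
$$L_v-L_{\pi v}=\sum_{j\ge0}D_{\pi^jv},\qquad L_v=\sum_{j\ge0}(j+1)D_{\pi^jv}.\tag{2}$$
So the $D_v$, for representatives of the free orbits, form another basis of $V_\Gamma$. Let $\mathcal D_\Gamma$ be the cone they span.

Let $v$ be free. If $\pi v$ is free, then $D_v$ is the class of the fold $[v,\pi v,\pi^2v]$. If $\pi v$ has an orbit of finite size $s$, then $(1+q^s)D_v$ is the class of the fold $[v,\pi v,\Phi^sv]$. In either case, call the folded pattern $\Gamma/v$. The kernel of $V_\Gamma\to V_{\Gamma/v}$ is spanned by
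$$L_v-L_{\pi^2v}=D_v+2(L_{\pi v}-L_{\pi^2v}).\tag{3}$$

**Lemma 3.2.** Every irreducible component $Z$ of $X_\Gamma$ has dimension $r(\Gamma)$. No nonzero element of $V_\Gamma$ is numerically trivial on $Z$. Every fold cuts out a nonempty divisor on $Z$.

*Proof.* Each fold imposes one equation locally, so $\dim Z\ge r(\Gamma)$. For the reverse inequality, induct on $r(\Gamma)$. If $\dim Z>0$, then $Z$ meets some $X_{\Gamma/v}$. Otherwise all the $D_v$, and hence an ample class, would be torsion on $Z$. Therefore $\dim Z\le1+r(\Gamma/v)=r(\Gamma)$.

In particular, no fold section vanishes identically on $Z$.

For the second claim, induct again; the case $r(\Gamma)=0$ is empty. Choose $v$ as above, so that $Z$ contains a component of $X_{\Gamma/v}$. By induction, a class numerically trivial on $Z$ is a multiple of (3). By (2), the class (3) is represented by a nonzero effective divisor on $Z$. So the multiple is zero.

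Finally, the class of a fold is nonzero in $V_\Gamma$. This is clear from the basis $(L_u)$ unless $a,v,b$ lie in a single free orbit. In that case they are consecutive on an axis of period one, and the class is $(q-2+q^{-1})L_v\neq0$. Hence the fold section has a zero on $Z$. ∎

**Lemma 3.3.** Let $w$ be a free leaf of $\Gamma$, and put $v=\pi w$.

(a) Through every closed point of $X_\Gamma$ there is a complete rational curve on which $\deg\kappa$ is a fixed positive multiple of $c_w(\kappa)$.

(b) Suppose $v$ is free. Identify $\Gamma/w$ with the subtree obtained by deleting the orbit of $w$. After perfection, $X_\Gamma$ is the bundle $\mathbb P(\mathcal H_v)$ over $X_{\Gamma/w}$. The projection preserves the lattices and the classes $L_u$ at the vertices of the subtree.

*Proof.* A line in $\mathcal H_v$ determines a lattice adjacent to $\Lambda_v$. Place it at $w$, place its $\Phi$-translates at the translates of $w$, and keep all other lattices. Lemma 2.1 turns this into a point of $X_\Gamma$.

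Starting from a closed point and varying the line gives a map from the perfected $\mathbb P^1$. For $u$ outside the orbit of $w$, the lattices along the path from $u$ to $\Phi u$ are constant, so $(q-1)\deg L_u=0$. Also $\deg(L_w-L_v)=1$. This proves (a).

For (b), apply the same construction over $X_{\Gamma/w}$. Its inverse records $\ell_{v,w}$ and replaces the lattice at $w$ by the one at $\pi v$, equivariantly for $\Phi$. ∎

### Goren–Oort strata are folded strata

By (1), $X_T$ is obtained by identifying $i-1$ with $i+1$ whenever $\beta(i)\in T$. Make these identifications one orbit at a time. At each stage, the equivalence classes are intervals in $2\mathbb Z$ or $2\mathbb Z+1$. If the identification at $i$ has not yet been made, the classes of $i-1$ and $i+1$ are distinct and finite, hence free. So each step is a fold.

Call the result $\Gamma_T$. Since $L_{i+1}-L_{i-1}=\rho_ib_{\beta(i)}$, we have
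$$V_{\Gamma_T}=\mathbb Q^\Sigma/\langle b_\beta:\beta\in T\rangle .$$

If $\Sigma_{\mathfrak p}\subset T$, the tree at $\mathfrak p$ has no free vertex. Otherwise its edges correspond to the $i$ with $\beta(i)\notin T$: the step from $i-1$ to $i$ is the last crossing of that edge. There are two cases.

* If $\beta(i)\notin\tilde T$, the edge is crossed an odd number of times and lies on the axis.
* If $\beta(i)\in\tilde T\setminus T$, the edge is crossed an even number of times and ends in a leaf.

Thus the tree is an axis of period $m=|\Sigma_{\mathfrak p}\setminus\tilde T|$ with leaves attached. If $m=0$, it is a star with fixed centre.

Write the edge indexed by $i$ as $\{v,\pi v\}$. Then $L_v-L_{\pi v}$ is $\lambda_i$ in the first case and $-\lambda_i$ in the second. If $m>0$, the edge $\{\pi v,\pi^2v\}$ has index $i-r$, with $r$ as in §1.1. Hence
$$D_v=\pm\lambda_i-\lambda_{i-r}=\rho_{i-r}f_{\beta(i)}.$$
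If $m=0$, then $D_v=-\lambda_i$. So **$\mathcal D_T$ is the preimage of $\mathcal D_{\Gamma_T}$**.

## 4. Effective cones

Let $Z$ be an irreducible component of $X_\Gamma$. We call $\kappa$ *effective on $Z$* if it is the class of an effective $\mathbb Q$-divisor on the normalization $Z^\nu$. We say that such a divisor *misses* a fold if its support does not contain every component of the divisor of that fold.

**Lemma 4.1.** Let $E\ge0$ be a $\mathbb Q$-divisor of class $\kappa$ on $Z^\nu$.

(a) We have $c_w(\kappa)\ge0$ for every free leaf $w$.

(b) If $E$ misses a fold $\Gamma\to\Gamma'$, then $\kappa$ is effective on some component of $X_{\Gamma'}$.

(c) Suppose $v_j$ has valence two and lies on an axis of period at least two. If $E$ misses $H_j$, then $c_{v_j}(\kappa)\ge0$.

*Proof.* (a) Choose a point of $Z$ that lies on no other component and is outside the image of $E$. The curve of Lemma 3.3(a) through it lies in $Z$. A curve above it in $Z^\nu$ is not contained in $E$, so $\kappa$ has nonnegative degree on it.

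(b) Restrict $E$ to the normalization of a component that it does not contain. By Lemma 3.2, this is finite and surjective over a component of $X_{\Gamma'}$. Take the norm.

(c) After the fold, $v_j$ is a free leaf that has been identified with no other vertex. Apply (b) and then (a). ∎

**Theorem 4.2.** On every component $Z$ of $X_\Gamma$, the effective classes and the pseudo-effective classes in $V_\Gamma$ both form the cone $\mathcal D_\Gamma$. The big classes form its interior.

*Proof.* By Lemma 3.2, each $D_v$ with $v$ free is represented by a nonzero effective divisor supported on the fold $\Gamma/v$.

Conversely, let $E\ge0$ have class $\kappa=\sum a_vD_v$. We prove that all $a_v\ge0$ by induction on $r(\Gamma)$. Subtract from $E$, one after another, the largest possible multiples of the divisors $D_v$. We may then assume that $E$ misses each of them. By Lemma 4.1(b) and induction, the image of $\kappa$ lies in $\mathcal D_{\Gamma/v}$ for every free $v$.

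Fix a prime $\mathfrak p$ whose tree has a free vertex. If there is a free vertex that is not on an axis, then one at maximal distance from the axis or from the periodic subtree is a leaf. So there are three cases.

*There is a free leaf $w$.* Then $a_w=c_w(\kappa)\ge0$. For $v$ outside the orbit of $w$, the class $D_v$ maps to the class $D_v$ of $\Gamma/w$. By (3), in $V_{\Gamma/w}$ we have
$$\sum_{v\ne w}a_vD_v=\kappa+2a_w(L_{\pi w}-L_{\pi^2w}).$$
The right side lies in $\mathcal D_{\Gamma/w}$ by (2). Hence all $a_v\ge0$.

*The tree is a line of period at least two.* Lemma 4.1(c) gives $c_{v_j}(\kappa)\ge0$ for all $j$. By (2), $a_v\ge0$ for all $v\in\Gamma_{\mathfrak p}$.

*The tree is a line of period one.* Let $v$ represent its only orbit. If $r(\Gamma)>1$, apply induction to a fold $\Gamma/u$ at another prime; this does not change $a_v$. If $r(\Gamma)=1$, then $Z$ is a curve with $\deg D_v>0$, so $a_v\ge0$.

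This determines the effective classes. Let $A\in V_\Gamma$ be ample. If $\kappa$ is pseudo-effective, then $\kappa+\varepsilon A$ is effective for every rational $\varepsilon>0$. As $\mathcal D_\Gamma$ is closed, it contains $\kappa$. An interior point of $\mathcal D_\Gamma$ is the sum of an ample class and an effective class, so it is big. The converse holds because bigness is an open condition. ∎

Taking $\Gamma=\Gamma_T$ proves **Theorem A**.

## 5. Nef and ample cones

For a free vertex $u$, put $L'_u=L_u$, with one exception. If its tree has an axis of period one and $u$ is at distance $s\ge1$ from the axis, put
$$L'_u=L_u-q^{-s}L_{\pi^su}.$$
Representatives of the free orbits again give a basis.

**Theorem 5.1.** A class $\kappa=\sum\gamma_uL'_u$ is nef on a component $Z$ of $X_\Gamma$ if and only if all $\gamma_u\ge0$. It is ample if and only if all $\gamma_u>0$.

*Proof.* Let $C\subset Z$ be an irreducible curve. As in [Y1], we pass to a small stratum containing it. Keep folding as long as $C$ is contained in one of the divisors $D_v$. We reach a pattern $\Gamma'$ with $C\subset X_{\Gamma'}$, all of whose classes $D_v$ have nonnegative degree on $C$. By (2), $L_u\cdot C\ge0$ for every $u$.

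In the exceptional case, put $z=\pi^su$, computed in $\Gamma$, so that $L'_u=L_u-L_{\Phi^{-s}z}$. In $\Gamma'$, the vertex $z$ is still adjacent to $\Phi z$. If $z$ is now periodic, then $L'_u=L_u$ in $V_{\Gamma'}$. Otherwise $z$ lies on an axis of period one, and $u$ is within distance $s$ of $z$. Then $\Phi^{-s}z$ is reached from $u$ by iterating the parent map of $\Gamma'$, and the first identity in (2) gives $L'_u\cdot C\ge0$. So every $L'_u$ is nef.

Conversely, let $\kappa$ be nef on $Z$. By Lemma 3.2, $Z$ contains a component of every further folded stratum $X_{\Gamma'}$. By Theorem 4.2, $\kappa$ maps into $\mathcal D_{\Gamma'}$.

Suppose $u$ is not on an axis of period one. Then $\gamma_u=c_u(\kappa)$, and $u$ is adjacent to none of its translates. At most one neighbour of $u$ is periodic, since periodic vertices form a subtree. So we can fold its neighbours together until $u$ is a free leaf. This does not change $c_u$, and hence $\gamma_u\ge0$.

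Suppose $u$ is on an axis of period one. Repeatedly apply the fold $\Gamma/w$ to a vertex $w$ at distance one from this axis, until only the axis remains. A vertex at distance $s$ from the axis, with nearest axis vertex $z$, is sent to $\Phi^{-s}z$. Thus $L'_w$ maps to zero for every $w$ off the axis in this tree. Hence $\gamma_u\ge0$.

Since $V_\Gamma$ contains an ample class, its ample classes form the interior of its nef cone. ∎

For the straight pattern,
$$c_i(\kappa)=\frac{p_{\beta(i)}k_{\beta(i)}-k_{\sigma^{-1}\beta(i)}}{\rho_{i+1}}.$$
This proves **Theorem B**.

## 6. Semiampleness and finite generation

We use two published results.

* **Keel** [Ke, Theorem 0.2]. A nef line bundle $L$ on a projective scheme over a field of characteristic $p$ is semiample if its restriction to $\mathbb E(L)$ is semiample. Here $\mathbb E(L)$ is the reduced closure of the union of the subvarieties on which $L$ is not big.
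* **Bhatt–Scholze** [BS, Theorem 5.7]. Let $S$ be a perfect qcqs scheme. If a $W(\mathcal O_S)$-module has a finite filtration whose graded pieces are vector bundles on $S$, then the tensor product of their determinants is independent of the filtration.

**Proposition 6.1.** If there is only one prime above $p$, then every $L_i$ is semiample on $\overline X$.

*Proof.* Here $n=d$. We treat $L_0$; the argument is unchanged by shifting indices. Let $m$ range over the integers with $0\le m\le n$ and $m\equiv n\pmod 2$.

For $m<n$, let $B_m$ be the reduced locus where $\operatorname{dist}(x_0,x_n)\le m$. Equivalently, $\Lambda_n\subset\varpi^{(n-m)/2}\Lambda_0$. It is closed and lies in the union of the Hasse divisors, so it is projective.

For $m\ge1$, let $Y_m$ be the stratum where $x_{j-1}=x_{j+1}$ for $m\le j<n$. Its tree is a line of period $m$, and $v_0,\dots,v_m$ are the images of $0,\dots,m$. We have $Y_n=\overline X$. We prove by induction on $m$ that $L_0$ is semiample on $Y_m$ and on $B_m$, whenever these are defined.

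*The locus $B_0$.* Here $\Lambda_0/\Lambda_n$ has a filtration with graded pieces isomorphic to $\mathcal H_0$. By Bhatt–Scholze, $(q-1)L_0$ is a multiple of the class of $\det\mathcal H_0$, which is torsion.

*From $B_{m-2}$ to $Y_m$.* On $Y_m$ we have
$$L_0-\varepsilon\sum_{j=1}^{m-1}j(m-j)H_j=\big(1-\varepsilon(m-1)(q+1)\big)L_0+2\varepsilon\sum_{j=1}^{m-1}L_j .$$
For small $\varepsilon>0$ this is ample, by Theorem 5.1. If $m=1$, we are done. Otherwise $L_0$ is nef and
$$\mathbb E(L_0|_{Y_m})\subset H_1\cup\dots\cup H_{m-1}\subset B_{m-2}.$$
So $L_0$ is semiample on $Y_m$, by induction and Keel's theorem.

*From $Y_m$ to $B_m$, for $1\le m<n$.* Let $u:P\to B_m^{\rm perf}$ parametrize sequences of lattices
$$\Lambda_0=\Lambda'_0\supset\dots\supset\Lambda'_m=\varpi^{-(n-m)/2}\Lambda_n$$
whose successive quotients are line bundles killed by $\varpi$. The scheme $P$ is closed in a tower of perfected $\mathbb P^1$-bundles.

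A closed fibre of $u$ is the space of walks of length $m$ between two given vertices. It is nonempty and connected. Indeed, the first step is forced if their distance is $m$, and ranges over $\mathbb P^1$ otherwise; now induct on the length. The finite part of the Stein factorization of a finite type model of $u$ is therefore a universal homeomorphism. Hence $u_*\mathcal O_P=\mathcal O_{B_m^{\rm perf}}$.

Extend $\Lambda'$ by setting $\Lambda'_{j+1}=\varpi\Lambda'_{j-1}$ for $m\le j<n$. Then $\Lambda'_n=\Lambda_n$, so $\Lambda'$ extends to a chain. Lemma 2.1 gives a morphism $g:P\to Y_m$. The two chains filter the same module $\Lambda_0/\Lambda_n$, so $g^*L_0=u^*L_0$ by Bhatt–Scholze. Thus $u^*L_0$ is semiample. Its sections descend along $u$, so $L_0$ is semiample on $B_m$. ∎

### Proof of Theorem C

**One prime.** By Theorem 5.1 and Proposition 6.1, nef automorphic classes on $\overline X$ are semiample.

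Let $\tilde T=T$, allowing $T=\emptyset$. Let $Z$ be a connected component of $X_T$, taken inside $X$, and let $\overline Z$ be its closure in $\overline X$. If $T=\Sigma$, then $Z$ is a point and its ring is a Laurent polynomial ring.

Otherwise the tree is a line, and the $H_j$ are supported on the reduced divisors of the $h_\beta$ with $\beta\notin T$. Every nonzero form on $Z$ is a monomial in these $h_\beta$ times a form divisible by none of them. The weight of the latter lies in
$$C=\sum_i\mathbb Q_{\ge0}L_i+\sum_{\beta\in T}\mathbb Q\,b_\beta .$$
This follows from Lemma 4.1(c), or from Theorem 4.2 if the period is one. It suffices to show that the subring of forms with weights in $C$ is finitely generated.

The $L_i$ are semiample on $\overline Z$ and the $b_\beta$ are torsion. So $C$ has integral generators $g_1,\dots,g_s$ whose bundles extend to globally generated bundles $\mathcal M_i$ on $\overline Z$. Every integral point of $C$ has the form $\kappa_0+\sum a_ig_i$, with $a_i\in\mathbb Z_{\ge0}$ and $\kappa_0$ in a fixed finite subset of $C\cap\mathbb Z^\Sigma$.

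The direct image $\mathcal G$ of $\omega^{\kappa_0}$ on $\overline Z$ is coherent, because the boundary is empty or has codimension at least two. Put $S=\operatorname{Sym}\bigoplus_iH^0(\overline Z,\mathcal M_i)$. By global generation, $\mathbf{Spec}\operatorname{Sym}\bigoplus_i\mathcal M_i$ is closed in $\overline Z\times\operatorname{Spec}S$, so it is proper over $S$. Therefore
$$\bigoplus_{a\in\mathbb Z_{\ge0}^s}H^0\big(\overline Z,\mathcal G\otimes\mathcal M_1^{a_1}\otimes\dots\otimes\mathcal M_s^{a_s}\big)$$
is a finite $S$-module. Summing over $\kappa_0$ proves finite generation.

**Several primes.** Let $\mathfrak p\ne\mathfrak p'$ lie above $p$, and let $\kappa$ be an integral weight supported on $\Sigma_{\mathfrak p}$. We claim that forms of weight $\kappa$ have constant Fourier expansions. We use a partial Frobenius operator; compare [Di].

Let $\mathfrak a$ be the $\mathfrak p'$-part of $p\mathcal O_F$. Choose $s>0$ with $\mathfrak a^s=(\alpha)$ and $\alpha\equiv1$ modulo the level. Define $\psi:X\to X$ by dividing $A$ by the $\mathfrak p'$-part of the kernel of the $p^{2s}$-Frobenius. The polarization multiplied by $\alpha^2$ descends, and the level structure is transported. The filtration is twisted by Frobenius at $\mathfrak p'$ and is unchanged elsewhere. In particular, $\psi^*\omega^\kappa\cong\omega^\kappa$.

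On a Tate object, we are dividing by the $\alpha^2$-torsion of its torus. So $\psi^*$ multiplies the exponents in Fourier expansions by $\alpha^2$. It is therefore injective, hence bijective, on the finite-dimensional space $H^0(X,\omega^\kappa)$. Every exponent that occurs is then divisible, in the lattice of exponents, by all powers of $\alpha$. So it is zero, which proves the claim.

It follows that the forms of weight $\kappa$ on a connected component span a space of dimension at most one. Take $\kappa$ to be a positive multiple of the weight $L_0$ attached to $\mathfrak p$. By (2), some power of any such form is, on each component, a scalar times a nontrivial monomial in Hasse invariants. So all these forms vanish at any point $x\in X_\Sigma$. Such a point exists by Lemma 3.2.

Suppose the ring had finitely many homogeneous generators. The weights of those not vanishing at $x$ would span a closed rational cone. This cone would contain every ample weight, and hence $L_0$, by Theorem 5.1. Some monomial in these generators would then have weight a positive multiple of $L_0$ and be nonzero at $x$. This is a contradiction. ∎

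## 7. A smaller cone of minimal weights

For the moment $p$ is arbitrary. Let $\Gamma=\Gamma_T$, and fix a prime whose tree has period $m\ge2$. Let $W_j$ be the set of leaves attached to $v_j$.

Choose integers $i_-<i<i_+$ with $i_+-i_-\le m$, and put $I=\{j:i_-<j<i_+\}$. Let $j\mapsto t_j$ be affine on $[i_-,i]$ and on $[i,i_+]$, with $t_{i_\pm}=0$ and $t_i=1$. Define a linear form $t$ on $V_\Gamma$ by
$$t(L_{v_j})=t_j,\qquad t(L_w)=2t_j-\min(t_{j-1},t_{j+1})\qquad(j\in I,\ w\in W_j),$$
and by $t(L_u)=0$ on all remaining orbits. The vertices listed lie in distinct orbits, and none of these orbits contains $v_{i_\pm}$. So $t$ is well defined, and $t(L_{v_{i_\pm}})=0$. We call $t$ a *tent with peak $i$*.

**Theorem 7.1.** Let $\phi$ be a form of weight $\kappa$ on $X_T$. If $t(\kappa)<0$ for some tent with peak $i$, then $\phi$ vanishes identically on $H_i$.

*Proof.* Suppose that $\phi$ does not vanish identically on $H_i$. Let $\Gamma'$ be obtained by deleting the orbits of the leaves in $W=\bigcup_{j\in I}W_j$. By Lemma 3.3(b), after perfection $X_T$ is the fibre product of the bundles $\mathbb P(\mathcal H_{\pi w})$, $w\in W$, over $X_{\Gamma'}$. We regard $V_{\Gamma'}$ as a subspace of $V_\Gamma$.

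Choose a normalized component $Z'$ of $X_{\Gamma'}$, and a component $G$ of $H_i\subset Z'$, such that $\phi$ does not vanish identically over $G$. Put $U=Z'\setminus\bigcup_{j\in I}H_j$.

For $w\in W_j$, let $\xi_w^\pm$ be the sections defining the folds $[w,v_j,v_{j\pm1}]$. Over $U$, the two lines $\ell_{v_j,v_{j\pm1}}$ split $\mathcal H_{v_j}$. So $\xi_w^+$ and $\xi_w^-$ are homogeneous coordinates on the factor indexed by $w$. After replacing $\phi$ by a power, we get a finite expansion
$$\phi=\sum_\alpha\phi_\alpha\prod_{w\in W}(\xi_w^+)^{\alpha_w^+}(\xi_w^-)^{\alpha_w^-},\qquad \alpha_w^\pm\in\mathbb Z[1/p]_{\ge0}.$$
Here $\phi_\alpha$ is a section on $U^{\rm perf}$ of some class $\kappa_\alpha\in V_{\Gamma'}$. By the choice of $t(L_w)$, the form $t$ is nonnegative on the classes of the $\xi^\pm_w$. Hence $t(\kappa)\ge t(\kappa_\alpha)$.

The $\xi_w^\pm$ are regular everywhere. So some nonzero $\phi_\alpha$ has order at most $0$ along $G$. Fix this $\alpha$.

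The divisors $H_j$, $j\in I$, have no common components. Indeed, if $|I|\ge2$ then $m\ge3$, and each of these folds remains a fold after another has been made; now apply Lemma 3.2. So there are rational numbers $\mu_j$ such that
$$E=\operatorname{div}(\phi_\alpha)-\sum_{j\in I}\mu_jH_j$$
is effective and misses every $H_j$ with $j\in I$. By the choice of $\alpha$, we have $\mu_i\le0$.

In $\Gamma'$, each $v_j$ with $j\in I$ has valence two. Lemma 4.1(c) gives
$$t(E)=\sum_{j\in I}t_j\,c_{v_j}(E)\ge0.$$
Also $t(H_j)=0$ for $j\in I\setminus\{i\}$, and $t(H_i)<0$. Therefore
$$t(\kappa)\ge t(\kappa_\alpha)=t(E)+\mu_i\,t(H_i)\ge0.\qquad∎$$

Now let $p$ be unramified. We recall the following from [DK, §§4, 7–9].

* For $\beta\notin T$, there is a form $\mathbf f_\beta$ on $X_T$ with smooth zero divisor, whose weight is a positive multiple of $f_\beta$.
* The *minimal weight* of a nonzero form is the image in $V_{\Gamma_T}$ of the weight left after dividing out all the $\mathbf f_\beta$.
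* The cone $\mathcal C_T^{\min}$ consists of the classes that lie in the cones of weights of $X_T$ and of all the divisors $\{\mathbf f_\beta=0\}$ (Theorem 8.10 and Definition 8.12 there). For a class in the cone of weights of $X_T$, the condition imposed by $\beta$ involves only the prime of $\beta$.

Define
$$\mathcal C_T^+=\{\kappa\in\mathcal C_T^{\min}: t(\kappa)\ge0\text{ for every tent }t\}.$$
Up to positive scalars there are finitely many tents, so this cone is polyhedral.

### Proof of Theorem D

We first identify the divisors. Let $v$ lie in a tree of period at least two. By (2) and (3), the image of $D_v$ in $V_{\Gamma/v}$ is the negative of a nonzero element of $\mathcal D_{\Gamma/v}$. So it is not effective.

Let $E\ge0$ have class $D_v$ on a component of $X_T$, and subtract the largest possible multiple $\mu$ of the divisor $D_v$. Lemma 4.1(b) rules out $\mu<1$. So $E-D_v$ is effective of class zero, and $E=D_v$. Thus the corresponding $\mathbf f_\beta$ has zero divisor $X_{\Gamma/v}$. A form is divisible by $\mathbf f_\beta$ exactly when it vanishes there.

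**(1)** A form divisible by no $\mathbf f_\beta$ vanishes identically on no $H_i$. Its weight satisfies all tent inequalities by Theorem 7.1. It lies in $\mathcal C_T^{\min}$ by [DK, Proposition 9.2].

**(2)** The tree at $\mathfrak p$ has period $m\ge4$ and has a leaf $w$, which we may assume is attached to $v_0$. Put
$$\kappa=L_w-2L_{v_0}+NL_{v_2},\qquad N\gg0 .$$
The tent $(i_-,i,i_+)=(-2,0,2)$ gives $t(\kappa)=\tfrac32-2<0$. So $\kappa\notin\mathcal C_T^+$.

To see that $\kappa\in\mathcal C_T^{\min}$, we apply Theorem 4.2 to $\Gamma$ and to each $\Gamma/v$ with $v\in\Gamma_{\mathfrak p}$. All these patterns have an axis at $\mathfrak p$. Expand $\kappa$ in the basis $(D_u)$ using (2).

For $u$ on the axis, $L_{v_2}$ has positive coefficient, so $\kappa$ does too for large $N$. For $u$ off the axis, a negative contribution can occur only if $v_0$ is off the axis and $u$ is in its orbit. This happens only for the fold $H_0$. There the coefficient of $D_{v_0}$ in $L_w-2L_{v_0}$ is $2-2=0$. So $\kappa$ is effective on all these strata.

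**(3)** Let $p$ be inert and $d=6$. Write $\Sigma=\mathbb Z/6$ with $\sigma j=j+1$, and take $T=\{1\}$, so that $\tilde T=\{0,1\}$. For $j\in\mathbb Z$, put $y_j=p^jk_j$, so that $y_{j+6}=qy_j$. Set
$$g=y_1-y_0,\qquad S_\tau=\sum_{\substack{\tau-5\le j\le\tau\\ j\ne0,1}}y_j\quad(2\le\tau\le5).$$

By [DK, Proposition 6.1], the cone of weights is given by $g\ge0$ and $g+S_\tau\ge0$ for all $\tau$. The cone $\mathcal C_T^{\min,0}$ is cut out in it by the inequalities $L_{T,f_\beta,\beta}\ge0$ of [DK, Definition 8.9]. Here they read
$$y_2\le y_3\le y_4\le y_5,\qquad y_{-1}\le g+y_2,\qquad S_2\ge g .$$
Membership in $\mathcal C_T^{\min}$ also requires $L_{T,f_0,3}\ge0$, which reads $S_3\ge g$. Take
$$(y_0,\dots,y_5)=\big(0,\ 3q+1,\ -q,\ -q,\ q(2q+1),\ q(2q+1)\big).$$
Then $g=S_2=3q+1$, $y_{-1}=2q+1=g+y_2$, and all $S_\tau$ are positive. So this weight lies in $\mathcal C_T^{\min,0}$. But $S_3=2q+2<g$, so it does not lie in $\mathcal C_T^{\min}$. ∎

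**Corollary 7.2.** Let $p$ be unramified. Every prime-to-$p$ Hecke eigenform on the stratum indexed by $T$ in the Shimura variety for $\operatorname{Res}_{F/\mathbb Q}\mathrm{GL}_2$ has the same eigenvalues as an eigenform whose weight $\kappa$ maps into $\mathcal C_T^+$.

*Proof.* Multiplication by $\mathbf f_\beta$ is Hecke-equivariant [DK, Proposition 10.1]. Dividing out these forms gives an eigenform with the same eigenvalues, whose weight lies in $\mathcal C_T^{\min}$ by [DK, Proposition 10.6]. The stratum has a finite étale cover by finitely many PEL strata. For each $H_i$, the pullback of this eigenform to one of them does not vanish identically on $H_i$. Apply Theorem 7.1. ∎

## References

[BS] B. Bhatt, P. Scholze, *Projectivity of the Witt vector affine Grassmannian*, Invent. Math. 209 (2017).

[Ch] C.-L. Chai, *Arithmetic minimal compactification of the Hilbert–Blumenthal moduli spaces*, Ann. of Math. 131 (1990).

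[Di] F. Diamond, *Geometric weight-shifting operators on Hilbert modular forms in characteristic p*, arXiv:2011.14128.

[DK] F. Diamond, P. Kassaei, *Cones of weights and minimal cones of the Goren–Oort strata in Hilbert modular varieties*, arXiv:2505.17523.

[DK1] F. Diamond, P. Kassaei, *Minimal weights of Hilbert modular forms in characteristic p*, arXiv:1612.08725.

[DK2] F. Diamond, P. Kassaei, *The cone of minimal weights for mod p Hilbert modular forms*, arXiv:2004.13227.

[DP] P. Deligne, G. Pappas, *Singularités des espaces de modules de Hilbert, en les caractéristiques divisant le discriminant*, Compositio Math. 90 (1994).

[GK] W. Goldring, J.-S. Koskivirta, *Automorphic vector bundles with global sections on $G$-$\mathrm{Zip}^{\mathcal Z}$-schemes*, Compositio Math. 154 (2018).

[He] D. Helm, *A geometric Jacquet–Langlands correspondence for U(2) Shimura varieties*, Israel J. Math. 187 (2012).

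[Ke] S. Keel, *Basepoint freeness for nef and big line bundles in positive characteristic*, Ann. of Math. 149 (1999).

[Ko] J.-S. Koskivirta, *Cohomology vanishing for Ekedahl–Oort strata on Hilbert–Blumenthal Shimura varieties*, arXiv:2311.18562.

[La] E. Lau, *Smoothness of the truncated display functor*, J. Amer. Math. Soc. 26 (2013).

[Mi] G. Micolet, *A mod p geometric Jacquet–Langlands relation for quaternionic Shimura varieties at ramified primes*, arXiv:2505.12488.

[PR] G. Pappas, M. Rapoport, *Local models in the ramified case II: splitting models*, Duke Math. J. 127 (2005).

[RX] D. Reduzzi, L. Xiao, *Partial Hasse invariants on splitting models of Hilbert modular varieties*, Ann. Sci. Éc. Norm. Supér. 50 (2017).

[St] J. Stallings, *Topology of finite graphs*, Invent. Math. 71 (1983).

[TX1] Y. Tian, L. Xiao, *On Goren–Oort stratification for quaternionic Shimura varieties*, arXiv:1308.0790.

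[TX2] Y. Tian, L. Xiao, *Tate cycles on some quaternionic Shimura varieties mod p*, arXiv:1410.2321.

[Y1] D. Yang, *Ampleness of automorphic line bundles on U(2) Shimura varieties*, arXiv:2309.00286.

[Y2] D. Yang, *Positivity of automorphic vector bundles on unitary Shimura varieties*, arXiv:2503.08119.
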